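\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A short proof of the sharp transition for Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_N(\be)=\prod_{r=1}^N 2|\sin\pi r\be|$, where $\be=[0;b,b,b,\ldots]$.
Aistleitner, Technau and Zafeiropoulos proved that each of the relations
$\liminf P_N(\be)>0$ and $\limsup P_N(\be)/N<\infty$ holds exactly when
$b\le5$. We give a short, self-contained proof, based on an exact reciprocity
formula and on convexity. It needs no Ostrowski expansions, no limit functions
of perturbed products, and no computer calculations.
\end{abstract}

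\maketitle

\section{Introduction and statement of results}

\subsection{Definition and overview}
The \emph{Sudler products} of an irrational number $\alpha$ are
\[
P_N(\alpha)=\prod_{r=1}^{N}2|\sin\pi r\alpha|,\qquad N=0,1,2,\ldots,
\]
with $P_0(\alpha)=1$. Erd\H{o}s and Szekeres \cite{es} asked whether
$\liminf P_N(\alpha)$ always vanishes. Lubinsky \cite{lub} showed that it does
when the partial quotients of $\alpha$ are unbounded. The golden ratio is a
counterexample, as was found by Grepstad, Kaltenb\"ock and Neum\"uller
\cite{gkn} and independently by Verschueren (see \cite{gh}). Aistleitner,
Technau and Zafeiropoulos \cite[Theorem 6]{atz} then settled this question, and
the question of linear growth, for all the numbers
\[
\be=[0;b,b,b,\ldots]=\frac{\sqrt{b^2+4}-b}{2},\qquad b=1,2,\ldots
\]
The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{atz} cuts $P_N(\be)$ into perturbed products according to the
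Ostrowski digits of $N$. Building on \cite{vm,gn}, it shows that these products
converge to a limit function, given by an infinite product which is then
evaluated numerically at many points. There are separate arguments for $b=1$,
$2\le b\le5$, $b=6$ and $b\ge7$, and the second of these is a long case analysis
of digit patterns, written out for $b=5$. Later Hauke \cite{hauke} found the
extreme values of $P_N(\be)$ for $b\le5$, and Gayfulin and Hauke \cite{gh}
treated all $\alpha$ whose partial quotients are eventually at most $3$. Both
papers use the same decomposition and are computer-assisted. Aistleitner and
Borda \cite{ab} showed, by means of bounds for cotangent sums, that the liminf
problem and the limsup problem are equivalent.

\subsection{Main result}
From now on $b$ is fixed, implied constants may depend on $b$, and we abbreviate
$P_N=P_N(\be)$. Note that $1/\be=b+\be$, so that $1/(b+1)<\be<1/b$.

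\begin{thm}\label{main}
Let $b$ be a positive integer and $\be=[0;b,b,b,\ldots]$.
\begin{itemize}
\item[(i)] For $b\le5$ we have $1\le P_N\ll N$ for all $N\ge1$. In particular,
\[
\liminf_{N\to\infty}P_N>0\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{P_N}{N}<\infty.
\]
\item[(ii)] For $b\ge6$ we have
\[
\liminf_{N\to\infty}P_N=0\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{P_N}{N}=\infty.
\]
\end{itemize}
\end{thm}

This is \cite[Theorem 6]{atz} together with the explicit bound $P_N\ge1$, which
also follows from \cite{hauke}. Instead of cutting $P_N$ into blocks, we compare
it with a single shorter Sudler product. The comparison involves the following
function.

\begin{prop}[The auxiliary function]\label{propf}
Let $m=(1-\be)/2$. There is a smooth function $f:(-\be,1)\to\mathbb R$ with
$f(0)=0$ which is convex on $(-\be,m]$ and satisfies
\begin{align}
f(x)-f(x-\be)&=\log(2\sin\pi x), && 0<x<1,\label{shiftb}\\
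f(x+1)-f(x)&=\log\big(2|\sin(\pi x/\be)|\big), && -\be<x<0,\label{shift1}\\
f(x)+f(1-\be-x)&=\log(1/\be), && -\be<x<1.\label{sym}
\end{align}
Moreover, for every $p\in[0,m]$,
\begin{equation}\label{tangent}
f(x)\ge f(p)+f'(p)(x-p),\qquad -\be<x\le1-\be-p.
\end{equation}
\end{prop}

\begin{prop}[Reciprocity formula]\label{recip}
If $N,M\ge0$ are integers such that $-\be<N\be-M<1$, then
\begin{equation}\label{rec}
P_N=P_M\,e^{f(N\be-M)}.
\end{equation}
\end{prop}

Let us indicate how these facts lead to the theorem. When \eqref{rec} is applied
twice in a row, the argument $x$ of $f$ is followed by an argument
$y=c-x/\be$, where $c$ is an integer. Only $c=0$ and $c=1$ will be needed. The
two corresponding maps have the fixed points $0$ and
\begin{equation}\label{xi}
\xi=\frac{\be}{1+\be}=\frac{1-\be}{b}.
\end{equation}
If $f(\xi)<0$, then by staying near $\xi$ we make $P_N$ tend to zero. By
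convexity this is the case as soon as $f(\be)=\log(2\sin\pi\be)$ is negative,
that is, as soon as $\be<1/6$. This is where the number $6$ comes from. For
$b\le5$ we use that $x$ and $y$ lie on opposite sides of the fixed point, with
$y$ further away. The tangent to $f$ at the fixed point then shows that a
negative value $f(x)$ is always outweighed by $f(y)$.

\begin{rmk}
Several ingredients are known, although we prove everything that we use. We have
$f(x)=\log\big(S(\be)/S(x+\be)\big)$, where $S$ is the double sine function with
periods $1$ and $\be$. Its integral representation and functional equations are
classical \cite{shi,rui,kk}. Formula \eqref{rec} merely iterates these
equations; related reciprocity formulas for finite $q$-Pochhammer symbols are
due to Bettin and Drappeau \cite{bd}, and see also \cite{am}. From \cite{atz} we
take the idea of compensating a small factor by a neighbouring one, and the
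sequence of indices in Lemma \ref{large}, which is used there for $b=6$. The
reflection principle also goes back to \cite{atz}, and in the form of Lemma
\ref{reflect} it is due to \cite{ab}. Our contribution is the deduction of
Theorem \ref{main} from \eqref{rec} and convexity.
\end{rmk}

\section{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{propf}]
We start from the classical formula
\begin{equation}\label{logsin}
\int_0^\infty\left(\frac1t-\frac{\cosh((1-2u)t)}{\sinh t}\right)\frac{dt}{t}
=\log(2\sin\pi u),\qquad 0<u<1.
\end{equation}
To verify it, note that both sides have integral zero over $0<u<1$ (for the left
side, integrate in $u$ first). They also have the same derivative, since
expanding $1/\sinh t$ as a geometric series gives
\[
2\int_0^\infty\frac{\sinh((1-2u)t)}{\sinh t}\,dt
=\sum_{n=0}^\infty\left(\frac1{n+u}-\frac1{n+1-u}\right)=\pi\cot\pi u.
\]

For $-\be<x<1$ we define $f(x)=\Phi(x)-\Phi(0)$, where
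\[
\Phi(x)=\int_0^\infty\left(\frac{\sinh((1-\be-2x)t)}{\sinh t\,\sinh\be t}
-\frac{1-\be-2x}{\be t}\right)\frac{dt}{2t}.
\]
Here $|1-\be-2x|<1+\be$. Hence the integrand and each of its $x$-derivatives are
bounded as $t\to0$ and $O(t^{-2})$ as $t\to\infty$, locally uniformly in $x$. So
$f$ is smooth, and
\[
f''(x)=\int_0^\infty\frac{2t\,\sinh((1-\be-2x)t)}{\sinh t\,\sinh\be t}\,dt\ge0
\qquad\text{for }x\le m.
\]
The identity $\sinh(A-B)-\sinh(A+B)=-2\cosh A\sinh B$ gives
\begin{align*}
f(x)-f(x-\be)&=\int_0^\infty
\left(\frac1t-\frac{\cosh((1-2x)t)}{\sinh t}\right)\frac{dt}{t},\\
f(x+1)-f(x)&=\int_0^\infty
\left(\frac1{\be t}-\frac{\cosh((\be+2x)t)}{\sinh\be t}\right)\frac{dt}{t}.
\end{align*}
By \eqref{logsin} the first line is \eqref{shiftb}. The second is
\eqref{shift1}, as we see by replacing $t$ with $t/\be$ and taking $u=-x/\be$.

Since $\Phi(1-\be-x)=-\Phi(x)$, the left side of \eqref{sym} is constant, and so
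equals $f(1-\be)$. Subtracting \eqref{shiftb} at $x=1-\ve$ from \eqref{shift1}
at $x=-\ve$, we get
\[
f(1-\be-\ve)-f(-\ve)=\log\frac{\sin(\pi\ve/\be)}{\sin\pi\ve},\qquad 0<\ve<\be.
\]
Letting $\ve\to0$ gives $f(1-\be)=\log(1/\be)$, which proves \eqref{sym}.

Finally, $f'$ is nondecreasing on $(-\be,m]$, and $f'(1-\be-x)=f'(x)$ by
\eqref{sym}. Hence $f'\le f'(p)$ on $(-\be,p]$ and $f'\ge f'(p)$ on
$[p,1-\be-p]$. This gives \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recip}]
Put $x=N\be-M$ and use induction on $N+M$. If $x=0$, then $N=M=0$ and both sides
equal $1$. If $x>0$, then $N\ge1$, and the induction hypothesis for $(N-1,M)$
together with \eqref{shiftb} gives
\[
P_N=P_{N-1}\cdot2\sin\pi x=P_M\,e^{f(x-\be)}\cdot2\sin\pi x=P_M\,e^{f(x)}.
\]
If $x<0$, then $M\ge1$. From $x/\be=N-bM-M\be$ we get
$|\sin(\pi x/\be)|=|\sin\pi M\be|$. So the induction hypothesis for $(N,M-1)$
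together with \eqref{shift1} gives
\[
P_N=P_{M-1}\,e^{f(x+1)}=P_{M-1}\cdot2|\sin\pi M\be|\,e^{f(x)}=P_M\,e^{f(x)}.
\qedhere
\]
\end{proof}

\section{Proof of the theorem}

We first determine the sign of $f$ at the point $\xi$ from \eqref{xi}.

\begin{lemma}\label{sign}
We have $f(\xi)<0$ for $b\ge6$, and $f(\xi)>0$ for $b\in\{3,4,5\}$.
\end{lemma}

\begin{proof}
Since $\be<1/3$, we have $0<\xi<\be<m$. The function $f$ is convex on $[0,m]$,
and by \eqref{shiftb} and \eqref{sym},
\[
f(0)=0,\qquad f(\be)=\log(2\sin\pi\be),\qquad f(m)=\tfrac12\log(1/\be).
\]
If $b\ge6$, then $\be<1/6$, and so $f(\xi)\le(\xi/\be)f(\be)<0$.

Let $b\in\{3,4,5\}$, and suppose that $f(\xi)\le0$. As $\be-\xi=\be\xi$ and
$m=b\xi/2$, convexity on $[\xi,m]$ gives
\[
\log(2\sin\pi\be)\le\frac{\be-\xi}{m-\xi}\,f(m)
=\frac{\be\log(1/\be)}{b-2}\le\frac{1}{e\,(b-2)}.
\]
Thus $(2\sin\pi\be)^{b-2}\le e^{1/e}<1.45$. But for $b=3,4,5$ the number
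$2\sin\pi\be$ equals $1.628\ldots$, $1.350\ldots$, $1.137\ldots$, respectively,
so in each case $(2\sin\pi\be)^{b-2}>1.46$.
\end{proof}

\begin{lemma}\label{large}
If $b\ge6$, then $\liminf_{N\to\infty}P_N=0$.
\end{lemma}

\begin{proof}
Let $N_0=0$, $N_1=1$ and $N_{k+1}=bN_k+N_{k-1}+1$, and put
$x_k=N_k\be-N_{k-1}$. Then $x_1=\be$, and $b\be=1-\be^2$ gives
$x_{k+1}=\be(1-x_k)$. Hence $0<x_k<1$ for all $k\ge1$, and $x_k\to\xi$. By
\eqref{rec} and Lemma \ref{sign},
\[
P_{N_k}/P_{N_{k-1}}=e^{f(x_k)}\longrightarrow e^{f(\xi)}<1.
\]
Therefore $P_{N_k}\to0$.
\end{proof}

\begin{lemma}\label{small}
If $b\le5$, then $P_N\ge1$ for all $N\ge0$.
\end{lemma}

\begin{proof}
Here $1/6<\be<2/3$. Suppose that $N$ is the least index with $P_N<1$. Then
$N\ge1$ and $2|\sin\pi N\be|=P_N/P_{N-1}<1$. So there is an integer $M$ such
that
\[
x=N\be-M\qquad\text{satisfies}\qquad|x|<1/6.
\]
The bounds on $\be$ give $0<M<N$. Hence $P_M\ge1$, and \eqref{rec} shows that
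$f(x)<0$.

For $c\in\{0,1\}$ put
\[
K=N-bM-c,\qquad y=M\be-K=c-x/\be.
\]
It suffices to choose $c$ in such a way that
\begin{equation}\label{goal}
-\be<y\le1-\be\qquad\text{and}\qquad f(x)+f(y)\ge0.
\end{equation}
Indeed, then $K=M\be-y>-1$, so $0\le K<N$. Two applications of \eqref{rec} give
$P_N=P_K\,e^{f(x)+f(y)}\ge1$, a contradiction.

\medskip
\noindent$\bullet$ Case 1: $x<\be^2$. We take $c=0$, so that $y=-x/\be>-\be$.

We check that $y\le1-\be$. If $b=1$, then $y<1/(6\be)<1/3<1-\be$. If $b\ge2$,
then $\be<1/2$, and subtracting \eqref{shift1} from \eqref{sym} at the point
$-\be/2$ gives
\[
2f(-\be/2)=\log(1/\be)-\log2>0.
\]
Since $f(x)<0=f(0)$, convexity rules out $x\le-\be/2$. Thus $y<1/2<1-\be$.

We may now apply \eqref{tangent} with $p=0$ at both $x$ and $y$. It gives
$f'(0)\,x\le f(x)<0$, and then
\[
f(x)+f(y)\ge f'(0)(x+y)=f'(0)\,x\,(1-1/\be)>0.
\]

\medskip
\noindent$\bullet$ Case 2: $x\ge\be^2$. We take $c=1$, so that
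$0<y=1-x/\be\le1-\be$.

In this case $\be^2<1/6<(\sqrt2-1)^2$, so $b\in\{3,4,5\}$. Hence $f(\xi)>0$ by
Lemma \ref{sign}, and $s=f'(\xi)\ge f(\xi)/\xi>0$ by convexity. Let
$\eta=1-\be-\xi=(b-1)\xi$, so that $\eta\ge2\xi>\be>x$. By \eqref{tangent} with
$p=\xi$,
\begin{equation}\label{line}
f(z)>s(z-\xi),\qquad 0\le z\le\eta.
\end{equation}
In particular $0>f(x)>s(x-\xi)$. So $x<\xi$, and it remains to show that
$f(y)\ge s(\xi-x)$.

If $y\le\eta$, this follows from \eqref{line}, because $y-\xi=(\xi-x)/\be$. If
$y>\eta$, then $1-\be-y$ lies in $[0,\xi]$, where $f\le f(\xi)$ by convexity. So
\eqref{sym} and \eqref{line} give
\[
f(y)\ge\log(1/\be)-f(\xi)=f(\eta)>s(\eta-\xi)\ge s\xi>s(\xi-x).
\]
Thus \eqref{goal} holds in both cases.
\end{proof}

To pass from small values of $P_N$ to large ones we use the convergent
denominators of $\be$, given by $q_{-1}=0$, $q_0=1$ and $q_{n+1}=bq_n+q_{n-1}$.
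By induction,
\[
q_n\be-q_{n-1}=(-1)^n\be^{n+1}\qquad\text{and}\qquad q_n+\be q_{n-1}=\be^{-n}
\]
for $n\ge0$. In particular $q_n\asymp\be^{-n}$.

\begin{lemma}[Reflection principle]\label{reflect}
For every $b\ge1$ we have $P_NP_{N'}\asymp q_n$, uniformly for integers
$n,N,N'\ge0$ with $N+N'=q_n-1$.
\end{lemma}

\begin{proof}
Let $D_n$ be the maximum of $|\log(\be^nP_NP_{N'})|$ over the finitely many
pairs with $N+N'=q_n-1$. We have to show that $D_n$ is bounded. Let $n$ be so
large that $\be^n\le1/4$. Given such a pair, put
\[
M=\lfloor(N+\tfrac12)\be\rfloor\ge0,\qquad M'=q_{n-1}-1-M.
\]
Then $x=N\be-M$ and $1-\be-x$ both lie in $[-\be/2,1-\be/2]$, so
\[
x'=N'\be-M'=1-\be-x+(-1)^n\be^{n+1}
\]
lies in $J=[-3\be/4,1-\be/4]$. In particular $M'=N'\be-x'>-1$, so $M'\ge0$.
Since $f'$ is bounded on $J$, formulas \eqref{rec} and \eqref{sym} give
\[
\log\frac{P_NP_{N'}}{P_MP_{M'}}=f(x)+f(x')=\log(1/\be)+O(\be^n).
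\]
Hence $D_n\le D_{n-1}+O(\be^n)$, and the errors are summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The lower bound is Lemma \ref{small}. Given $N\ge1$, choose $n$ with
$q_{n-1}\le N<q_n$. Lemmas \ref{small} and \ref{reflect} give
\[
P_N\le P_NP_{q_n-1-N}\ll q_n\ll N.
\]

(ii) By Lemma \ref{large} there are indices $N_k\to\infty$ with $P_{N_k}\to0$.
For each $k$ choose $n$ with $q_n>2N_k$, and put $N_k'=q_n-1-N_k$. Then
$N_k\le N_k'<q_n$, and Lemma \ref{reflect} gives
\[
\frac{P_{N_k'}}{N_k'}\ge\frac{P_{N_k'}}{q_n}\gg\frac1{P_{N_k}}
\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{rmk}
The proof in \cite{atz} starts from the fact that $P_{q_n}$ tends to a positive
limit \cite{vm,gn}. We did not need this, but it is immediate from \eqref{rec}.
Indeed, applying \eqref{rec} to the pairs $(q_k,q_{k-1})$ gives
\[
\log P_{q_n}=\sum_{k=0}^{n}f\big((-1)^k\be^{k+1}\big),
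\]
and the terms are $O(\be^k)$ because $f(0)=0$.
\end{rmk}

The proof of Proposition \ref{propf} works for any number in $(0,1)$ in place of
$\be$. For a general irrational $\alpha\in(0,1)$, the proof of Proposition
\ref{recip} then compares $P_N(\alpha)$ with $P_M(1/\alpha)$. This suggests the
following problem.

\begin{quest}
Can convexity also replace the computer calculations in the theorem of Gayfulin
and Hauke \cite{gh} on numbers whose partial quotients are eventually at
most~$3$?
\end{quest}

\end{document}
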